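\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}

\title{Nearly Tight Bounds for Triangle Locality Sensitive Orderings\\ and Euclidean Tree Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\tau,t)$-triangle locality sensitive ordering (LSO) is a family of $\tau$ linear orders of a metric space such that every two points span, in one of the orders, an interval whose diameter is at most $t$ times their distance. Filtser [SoCG 2023] gave triangle LSO's for high dimensional Euclidean space, with a trade-off between $\tau$ and $t$.

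We determine the optimal trade-off up to polylogarithmic factors. For every $t\ge2$, the number of orderings needed for $\R^d$ is $\tilde\Theta\big(d\cdot(1-t^{-2})^{-d/2}\big)$, and it is $\Theta(d)$ once $t\ge d^{1/2+\eps}$. For $\ell_p^d$ with $p>2$, we reduce the stretch attainable with $O(d\log d)$ orderings from $d^{1-1/p}$ to $O(\sqrt d)$, and give a trade-off that is optimal up to the constant in the exponent.

One of our lower bounds also applies to tree covers: bounded stretch in $\R^d$ requires at least $d$ trees. This is the lower bound conjectured by Bikeev, Kupavskii and Turevskii. It is known that $d+1$ trees suffice.
\end{abstract}

\section{Introduction}
\subsection{Locality Sensitive Ordering}
Locality sensitive orderings, due to Chan, Har-Peled and Jones \cite{CHJ20}, replace a metric space by a few linear orders, so that each pair of points is handled well by one of them. In the original definition the number of orders is exponential in the dimension. Filtser and Le \cite{FL22} proposed a variant that allows large stretch. For a linear order $\sigma$, let $[x,y]_\sigma$ be the set of points lying between $x$ and $y$, including both.

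\begin{definition}[$(\tau,t)$-triangle LSO]
A family $\Sigma$ of at most $\tau$ linear orders of a metric space $(X,d_X)$ is a $(\tau,t)$-triangle LSO if for all $x,y\in X$ some $\sigma\in\Sigma$ satisfies $\diam([x,y]_\sigma)\le t\cdot d_X(x,y)$. We call $t$ the stretch.
\end{definition}

Let $\tau_p(d,t)$ be the least $\tau$ for which $\ell_p^d$ has a $(\tau,t)$-triangle LSO. The main theorem of Filtser \cite{Fil23} states that for $t\in[4,2\sqrt d]$ and $\delta\in(0,1]$,
\[
\tau_2\big(d,(1+\delta)t\big)=O\Big(\frac{d^{1.5}}{\delta t}\cdot\log\frac{2\sqrt d}{t}\cdot\log\frac d\delta\cdot e^{\frac{d}{2t^2}(1+\frac2{t^2})}\Big).
\]
For $p>2$ he obtained a single point of the trade-off, $\tau_p(d,d^{1-1/p})=O(d\log d)$. He then derived several kinds of spanners from these orderings. To our knowledge these bounds have not been improved. They leave three questions. What is the right exponent? Can the leading factor $d$ be reduced, perhaps by allowing a much larger stretch? What is the trade-off for $p>2$?

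\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}\hline
Space & Stretch & Number of orderings & Ref\\\hline
$\ell_2^d$ & $O(d^{3/2})$ & $2\lceil d/2\rceil+1$ & \cite{Cha98,CHJ20}\\
 & $(1+\delta)t$, $4\le t\le2\sqrt d$ & $\tilde O(\frac{d^{1.5}}{\delta t})\cdot e^{\frac d{2t^2}(1+\frac2{t^2})}$ & \cite{Fil23}\\
 & $t\ge2$ & $\tilde\Theta(d\cdot(1-t^{-2})^{-d/2})$ & Thm.~\ref{thm:main}\\
 & $t\ge d^{1/2+\eps}$, fixed $\eps>0$ & $\Theta(d)$ & Thm.~\ref{thm:main}\\\hline
$\ell_p^d$, $p\in[2,\infty]$ & $d^{1-1/p}$ & $O(d\log d)$ & \cite{Fil23}\\
 & $t\ge48$ & $O(d\log d)\cdot e^{O(d/t^2)}$ & Thm.~\ref{thm:lp}\\\hline
Any norm on $\R^d$ & any finite value & at least $d$ & Thm.~\ref{thm:dim}\\\hline
\end{tabular}
\caption{Previous and new bounds for triangle LSO's.}\label{tab}
\end{table}

\paragraph{Our contribution.}
We answer these questions; see Table~\ref{tab}. Throughout the paper $d\ge2$, and
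\[
\cE=(1-t^{-2})^{-d/2},\qquad s=1+d/t^2 .
\]

\begin{theorem}\label{thm:main}
For every $t\ge2$,
\[
\max\Big\{d,\ \Omega\Big(\frac{d}{s^2\log d}\Big)\cdot\cE\Big\}\ \le\ \tau_2(d,t)\ \le\ O\big(s^{3/2}\log(2s)\cdot d\log d\big)\cdot\cE .
\]
Moreover, for $t\ge48\sqrt d$ we have $\tau_2(d,t)=O\big(d\log t/\log(t/\sqrt d)\big)$.
\end{theorem}

Both $s$ and $\log d$ are $O(\log(d\,\cE))$, so $\tau_2(d,t)=\tilde\Theta(d\,\cE)$ for all $t\ge2$. Since $\ln\cE=\frac d{2t^2}(1+\frac1{2t^2}+O(t^{-4}))$, the upper bound saves a factor $e^{\Theta(d/t^4)}$ in the exponential term of \cite{Fil23}. The lower bound shows that neither this term nor the factor $d$ can be improved further, except for polylogarithmic factors. For $t\ge d^{1/2+\eps}$ with fixed $\eps>0$, the two bounds match up to a constant.

\begin{theorem}\label{thm:lp}
For every $p\in[2,\infty]$ and $t\ge48$,
\[
\max\big\{d,\ \tfrac16e^{d/(32t^2)}\big\}\ \le\ \tau_p(d,t)\ \le\ O(d\log d)\cdot e^{O(d/t^2)} .
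\]
Moreover, for $t\ge192\sqrt d$ we have $\tau_p(d,t)=O\big(d\log t/\log(t/\sqrt d)\big)$. All constants are independent of $p$.
\end{theorem}

These orderings can be used in the meta theorems of \cite{Fil23}. For example, there a $(\tau,t)$-triangle LSO gives every $n$-point subset a $2$-hop $f$-fault tolerant $2t$-spanner with $O(nf\tau\log n)$ edges. For $p>2$ and $\tau=O(d\log d)$, the stretch of this spanner drops from $2d^{1-1/p}$ to $O(\sqrt d)$.

We do not close the polylogarithmic gap in Theorem~\ref{thm:main}. In particular, at $t=\Theta(\sqrt d)$ the answer lies between $d$ and $O(d\log d)$, and there our Euclidean upper bound is the same as the one in \cite{Fil23}. We do not treat $t<2$, and we make no claims about running time.

\subsection{Tree Covers}
A \emph{tree cover} of stretch $t$ of a finite metric space $(X,d_X)$ is a family of weighted trees, each containing $X$ among its vertices, such that $d_X(x,y)\le\min_Td_T(x,y)\le t\cdot d_X(x,y)$ for all $x,y\in X$. How many trees are needed for finite subsets of $\R^d$, if the stretch may depend on $d$ only?

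Shifted quadtrees give $2\lceil d/2\rceil+1$ trees \cite{Cha98}. As $\R^d$ has Assouad--Nagata dimension $d$, a theorem of Le, Pham, Than and Tran \cite{LPTT26} gives $d+1$. Bikeev, Kupavskii and Turevskii \cite{BKT25} conjectured that the answer is $d$. They proved this for the plane, and gave a lower bound of $(d+1)/2$ for a more restrictive kind of cover. For ordinary covers the problem is posed again in \cite{LPTT26}, where the known lower bound is described as very far from $d$.

\paragraph{Our contribution.}
We prove the conjectured lower bound, so the answer is $d$ or $d+1$.

\begin{theorem}\label{thm:dim}
Fix a norm on $\R^d$ and a finite $t$. Every triangle LSO of $\R^d$ with stretch $t$ has at least $d$ orderings. Furthermore, some finite subset of $\R^d$ has no tree cover with stretch $t$ and fewer than $d$ trees.
\end{theorem}

\subsection{Technical ideas}
\paragraph{The construction.}
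We follow the plan of \cite{Fil23}: partition space at every scale by random carving \cite{CCGGP98,AI08}, reuse the randomness periodically across scales, and take a union bound over a net. The difficulty is that a pair must stay together at all coarser scales, of which there are infinitely many.\footnote{In Section 3.3 of the arXiv version of \cite{Fil23}, a pair is translated by a period of its own scale. The coarser partitions are not invariant under this translation, and we were unable to justify that step. Our proof does not rely on it.} We round each partition so that it respects the clusters formed $L$ scales below it, where $L$ is logarithmic in $dt$. The fate of a pair then depends on a window of only $L$ scales. This is a delayed form of the bottom-up rounding that \cite{Fil23} uses for doubling spaces. For $\ell_p$ we carve with a density instead of a ball, using the sampling scheme of Kleinberg and Tardos \cite{KT02}. The density combines the $\cos^2$ density of \cite{KORW08} with a discrete part that handles large coordinates.

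\paragraph{Lower bound for arbitrary stretch.}
An ordering or a tree must ``jump'': there are arbitrarily close points that it keeps far apart. We maintain sets $A$ and $B$ that are kept far apart by all the orderings considered so far, and whose closures meet in a set of large topological dimension. We show that one more ordering costs only one dimension. The countable sum theorem of dimension theory lets us pass from all the jumps to the jumps between a single pair of sets.

\paragraph{Lower bound for small stretch.}
A volume argument shows that one ordering serves an $O(1/\cE)$ fraction of the close pairs, which gives $\tau=\Omega(\cE)$. To gain another factor of about $d$, we take two balls whose centers are at distance slightly less than $1$. A biased random coloring of the intervals of the orderings produces a subset of each ball, of relative volume roughly $e^{-\tau/\cE}$, such that no ordering serves any pair between the two subsets. If $\tau/\cE$ is much smaller than $d$, concentration of measure forces these subsets to be within distance $1$.

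\subsection{Related Work}
Gao and Har-Peled \cite{GH24} gave nearly optimal bounds for a modified form of the classic LSO in low dimension. Lower bounds of the form $e^{\Omega(d/t^2)}$ are known for Euclidean locality sensitive hashing \cite{MNP07} and $2$-hop spanners \cite{HIS13,KP26}. They do not give the exact exponent or the factor $d$. For $p\ge2$, Naor \cite{Nao24} showed that the separation modulus of $\ell_p^d$ is $\Theta(\sqrt d)$. This concerns a single random partition, and is the single-scale counterpart of the case $t=\Theta(\sqrt d)$ of Theorem~\ref{thm:lp}. See \cite{KP25} for partitions of $n$-point subsets of $\ell_p$.

Topological methods were applied to tree covers in \cite{BKT25,CTX25,CHTX26}. For general $n$-point metrics, $k\ge3$ trees may require stretch $\Omega_k(n^{1/(k-1)^2})$ \cite{CHTX26}, and Petruschka, Petruschka and Tzalik \cite{PPT26} achieve stretch $n^{O(1/k^2)}\log n$. The latter result covers the grid $[m]^d$ by $O(\sqrt d)$ trees with stretch $O_d(m^{0.01})$. Theorem~\ref{thm:dim} shows that no such saving is possible for bounded stretch.

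\section{Preliminaries}
The notation $\tilde O(g)$ and $\tilde\Theta(g)$ hides factors polylogarithmic in $g$. All hidden constants are absolute. We write $|x|$ for the Euclidean norm, $V_d$ for the volume of its unit ball, and $B(x,r)$ for the closed ball in the norm under discussion.

\begin{lemma}\label{lem:compact}
If every finite subset of a metric space has a $(\tau,t)$-triangle LSO, then so does the whole space.
\end{lemma}
\begin{proof}
The $\tau$-tuples of linear orders of the space form a compact set in the product topology. For a finite $X$, the tuples that restrict to a $(\tau,t)$-triangle LSO of $X$ form a nonempty closed set $F_X$, and $F_{X\cup Y}\subseteq F_X\cap F_Y$. Hence some tuple lies in every $F_X$. If it failed for a pair $x,y$, then $x$, $y$ and two witnesses per order would form a finite set on which it fails.
\end{proof}

\begin{fact}[see \cite{LL01,Sch14}]\label{fact:geo}
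The following hold in Euclidean space.
\begin{enumerate}
\item (Isodiametric inequality.) A set of diameter $D$ has volume at most $V_d(D/2)^d$.
\item (Riesz.) For $\phi,\psi\ge0$, the integral $\iint_{|x-y|\le r}\phi(x)\psi(y)\,dx\,dy$ does not decrease when $\phi,\psi$ are replaced by their symmetric decreasing rearrangements. Rearrangement preserves the $L^2$ norm and the volume of the set where a function is positive.
\item (Brunn--Minkowski.) For compact $A,B$ we have $\vol(\frac{A+B}2)^2\ge\vol(A)\vol(B)$.
\end{enumerate}
\end{fact}

We write $\dim$ for topological dimension, with $\dim\emptyset=-1$. A \emph{separator} between disjoint closed subsets $F_1,F_2$ of a space $Y$ is a closed set $S$ such that $Y\setminus S$ is the disjoint union of open sets $O_1\supseteq F_1$ and $O_2\supseteq F_2$.

\begin{fact}[see {\cite[Chapter 1]{Eng78}}]\label{fact:dim}
The following hold for separable metric spaces $Y$.
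\begin{enumerate}
\item $\dim[0,1]^d=d$. A subset of a countable union of closed sets of dimension at most $n$ has dimension at most $n$.
\item If $\dim Y\ge n\ge1$, then there are two disjoint closed sets such that every separator between them has dimension at least $n-1$.
\item If $M\subseteq Y$ and $\dim M\le k$, where $k\ge0$, then any two disjoint closed subsets of $Y$ have a separator $S$ with $\dim(S\cap M)\le k-1$.
\item If $\dim Y\ge2$, then some continuous map from a closed subset of $Y$ to the circle has no continuous extension to $Y$.
\end{enumerate}
\end{fact}

\section{LSO's for high dimensional Euclidean and $\ell_p$ spaces}
Here we prove the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:lp}. Let $\|\cdot\|$ be the $\ell_p$ norm, so $\|v\|_\infty\le\|v\|\le d\|v\|_\infty$. A \emph{profile} is a bounded Borel probability density $f$ on $\R^d$ that vanishes outside $B(0,\frac12)$. Its \emph{overlap} is
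\[
\omega(v)=\int\min\{f(z),f(z+v)\}\,dz .
\]

\begin{theorem}[Meta theorem: profile to triangle LSO]\label{thm:meta}
Let $t\ge2$. Suppose that a profile satisfies $1-\omega(v)\le K\|v\|$ for all $v$, where $1\le K\le8d$.
\begin{enumerate}
\item[(a)] If $\delta\in[\frac1{10d},1]$ and $\omega(v)\ge w>0$ whenever $\|v\|\le\frac{1+2\delta}t$, then $\tau_p(d,t)=O\big(\frac{d\log(dt)\log(2+K/t)}{\delta w}\big)$.
\item[(b)] If $t\ge24K$, then $\tau_p(d,t)=O\big(\frac{d\log(dt)}{\log(t/K)}\big)$.
\end{enumerate}
\end{theorem}

\subsection{The construction of the LSO}
In case (b) put $\delta=1$. We use the parameters
\[
N=\lceil100dt\rceil,\quad\gamma=N^{-2},\quad\zeta=N^{-6},\quad\xi=1+\lceil24K/t\rceil,\quad L=\lceil\log_\xi N^7\rceil,\quad r=\tfrac{(1+2\gamma)(1+\delta)}t .
\]
Note that $N\ge400$, $\xi^{L-1}<N^7\le\xi^L$, $5L\le35\log_2N+5\le N$, and $r\le3/t$. Let
\[
q(u)=\inf_{\|v\|\le u}\frac{\omega(v)}{2-\omega(v)},\qquad\text{so that}\qquad q(u)\ge\tfrac12\inf_{\|v\|\le u}\omega(v)\quad\text{and}\quad q(u)\ge1-2Ku .
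\]

\begin{lemma}\label{lem:single}
There is a random partition $\cQ$ of $\R^d$, invariant under translation by $3\Z^d$, with clusters of diameter at most $1+\gamma$, such that for all $x,y$ the set $B(x,\zeta)\cup B(y,\zeta)$ lies in one cluster with probability at least $(1-\gamma)\,q(\|x-y\|+\gamma)$.
\end{lemma}
\begin{proof}
Take a uniformly shifted grid of half-open cubes of side $\gamma/(2d)$. It is invariant under $3\Z^d$. Let $\pi(x)$ be the lowest corner of the cube containing $x$, so $\|\pi(x)-x\|\le\gamma/2$. The probability that $B(x,\zeta)$ or $B(y,\zeta)$ meets two cubes is at most $8d^2\zeta/\gamma\le\gamma$.

Independently, draw i.i.d.\ uniform samples $(c_n,h_n)\in[0,3)^d\times(0,\sup f)$, $n\ge1$. For $k\in\Z^d$, say that $(n,k)$ \emph{captures} a corner $z$ if $h_n<f(z-c_n-3k)$. For each $n$, at most one $k$ does so, and almost surely every corner is captured. Put $x$ in the cluster $(n,k)$ that captures $\pi(x)$ with the least $n$. This gives the invariance and the diameter bound.

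Consider corners $z,z'$, and let $v=z'-z$. If $\|v\|>1$, then $\omega(v)=0$. Otherwise the functions $f(z-\cdot)$ and $f(z'-\cdot)$ are supported in a common cube of side $2$. The samples that capture $z$ or $z'$ therefore have measure $2-\omega(v)$, and those that capture both with the same $k$ have measure $\omega(v)$. So the corners share a cluster with probability $\omega(v)/(2-\omega(v))$. Apply this to $\pi(x)$ and $\pi(y)$, conditioned on the grid.
\end{proof}

Let $\cQ^{(0)},\dots,\cQ^{(L-1)}$ be independent copies of $\cQ$. For $k\in\Z$, let $\cQ_k$ be $\cQ^{(k\bmod L)}$ dilated by $\xi^k$. Call a pair $(x,y)$ \emph{$i$-safe} if, for each $k\in\{i,\dots,i+L-1\}$, the set $B(x,\zeta\xi^k)\cup B(y,\zeta\xi^k)$ lies in one cluster of $\cQ_k$.

\begin{lemma}\label{lem:order}
For every outcome of $(\cQ_k)_{k\in\Z}$ and every finite $X\subset\R^d$, there is an ordering $\sigma$ of $X$ with the following property. If $x,y\in X$, $i\in\Z$, and some $i$-safe pair $(x',y')$ has $\|x-x'\|,\|y-y'\|\le\zeta\xi^i/2$, then $\diam([x,y]_\sigma)\le(1+2\gamma)\xi^i$.
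\end{lemma}
\begin{proof}
We define partitions $\cR_k$ of $X$, and write $\cH_k$ for the common refinement of $\cR_k,\dots,\cR_{k+L-1}$. Given $\cH_{k-L}$, choose a representative in each of its clusters. Two points share a cluster of $\cR_k$ if their representatives share a cluster of $\cQ_k$. To start the recursion, let $\cR_k$ consist of singletons whenever $2\xi^k$ is smaller than the minimum distance in $X$. This agrees with the rule.

By induction, the clusters of $\cR_k$ have diameter at most $(1+2\gamma)\xi^k$. Indeed, each point is within $(1+2\gamma)\xi^{k-L}\le\zeta\xi^k/2$ of its representative, so the diameter is at most $(1+\gamma+\zeta)\xi^k$.

The partition $\cH_k$ refines $\cR_{k+1},\dots,\cR_{k+L-1}$ by definition, and it refines $\cR_{k+L}$ by construction. Hence it refines $\cH_{k+1}$. The clusters of all the $\cH_k$ thus form a laminar family, and we choose $\sigma$ so that each of them is an interval.

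Let $x,y,x',y'$ be as in the statement, and let $i\le k<i+L$. The representatives of $x$ and $y$ used for $\cR_k$ lie in $B(x',\zeta\xi^k)$ and $B(y',\zeta\xi^k)$, so $x$ and $y$ share a cluster of $\cR_k$. They therefore share a cluster of $\cH_i$, and this cluster contains $[x,y]_\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meta}}
An \emph{$i$-test pair} is a pair $x',y'\in N^{-7}\xi^i\Z^d$ with $\|x'-y'\|\le(r+\zeta)\xi^i$. The partitions $\cQ_i,\dots,\cQ_{i+L-1}$ are independent. By Lemma~\ref{lem:single}, an $i$-test pair is $i$-safe with probability at least
\[
P=\prod_{k=0}^{L-1}(1-\gamma)\,q(r\xi^{-k}+2\gamma).
\]
The $k$-th factor is at least $1-6K\xi^{-k}/t-5K\gamma$, and $5K\gamma L\le K/N\le\min\{\frac14,\frac Kt\}$.

In case (a), the factors with $k\ge1$ have product at least $1-\frac{6K}{t(\xi-1)}-\frac14\ge\frac12$. Also $r+2\gamma\le(1+2\delta)/t$, because $4\gamma+2\gamma t\le\delta$. So the factor with $k=0$ is at least $(1-\gamma)w/2$, and $P\ge w/5$. In case (b) we have $\xi=2$, and so $1-P\le13K/t$.

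Dilation by $\xi^L$ maps $i$-test pairs to $(i+L)$-test pairs and preserves safety. Translation by $3\xi^{i+L-1}\Z^d$ preserves $i$-test pairs and each of $\cQ_i,\dots,\cQ_{i+L-1}$. Up to these symmetries, the number of test pairs is at most $L\,(3\xi^{L-1}N^7)^d(5N^7)^d\le N^{23d}$. Choose $m$ with $(1-P)^m<N^{-23d}$. We may take $m=O(d\log N/w)$ in case (a), and $m=O(d\log N/\log(t/K))$ in case (b). By the union bound, there are $m$ outcomes of $(\cQ_k)$ such that, for every $i\in\Z$, every $i$-test pair is $i$-safe in one of them.

Let $X$ be finite, and apply Lemma~\ref{lem:order} to each outcome. If $\|x-y\|\le r\xi^i$, then rounding the coordinates moves each point by at most $dN^{-7}\xi^i\le\zeta\xi^i/2$, and gives an $i$-test pair. So one of the $m$ orderings has $\diam([x,y]_\sigma)\le(1+2\gamma)\xi^i$.

Repeat the construction dilated by $(1+\delta)^a$, for each integer $0\le a<\lceil\log_{1+\delta}\xi\rceil$. Consecutive scales $\Delta=(1+\delta)^a\xi^i$ now have ratio at most $1+\delta$. Given $x\ne y$, take the least scale $\Delta\ge\|x-y\|/r$. Some ordering has
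\[
\diam([x,y]_\sigma)\le(1+2\gamma)\Delta\le(1+2\gamma)(1+\delta)\|x-y\|/r=t\|x-y\| .
\]
We used $m\lceil\log_{1+\delta}\xi\rceil$ orderings, and Lemma~\ref{lem:compact} completes the proof.\qed

\subsection{The upper bounds in Theorem~\ref{thm:main}}
Let $f$ be uniform on the Euclidean ball of radius $\frac12$. The intersection of two balls consists of two caps, so for $|v|\le1$,
\[
\omega(v)=\frac{2V_{d-1}}{V_d}\int_{|v|}^1(1-x^2)^{(d-1)/2}dx,\qquad\text{where}\quad\sqrt{\tfrac d{2\pi}}\le\frac{V_{d-1}}{V_d}\le\sqrt{\tfrac{d+1}{2\pi}} .
\]
Hence we may take $K=2\sqrt d$. Theorem~\ref{thm:meta}(b) gives the bound for $t\ge48\sqrt d$.

For the general bound, put $\delta=1/(10s)\ge1/(10d)$ and $h=1/(10\sqrt{ds})$. Since $1/t\le\sqrt{s/d}$, we have $(1+2\delta)/t\le1/t+2h$. Every $x\in[0,1/t+3h]$ satisfies $x^2\le t^{-2}+0.69/d$. As $t\ge2$, it follows that
\[
(1-x^2)^{(d-1)/2}\ge\big((1-t^{-2})(1-1/d)\big)^{d/2}\ge\frac1{2\cE}.
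\]
Integrating over $[1/t+2h,1/t+3h]$ gives $\omega(v)\ge1/(26\sqrt s\,\cE)$ whenever $|v|\le(1+2\delta)/t$. Theorem~\ref{thm:meta}(a) now gives the claimed bound for $t\le48\sqrt d$. For larger $t$, use the orderings built for $t=48\sqrt d$.\qed

\subsection{Generalization to $\ell_p$ spaces for $p\in[2,\infty]$}
We prove the upper bounds in Theorem~\ref{thm:lp}. Let $g(x)=\frac12\cos^2(\pi x/4)$ on $[-2,2]$, and $g=0$ elsewhere. For $|a|\le1$,
\[
\int\sqrt{g(x)g(x+a)}\,dx\ge1-\frac{a^2}2\int\big((\sqrt g)'\big)^2=1-\frac{\pi^2a^2}{32}\ge e^{-a^2/2}.
\]
Let $\omega_G$ be the overlap of the product density $G=g^{\otimes d}$. By Cauchy--Schwarz, for $\|u\|_\infty\le1$,
\[
\omega_G(u)\big(2-\omega_G(u)\big)\ge\Big(\int\sqrt{G(z)G(z+u)}\,dz\Big)^2\ge e^{-|u|^2}.
\]
Therefore
\begin{equation}\label{eq:cos}
\omega_G(u)\ge\tfrac12e^{-|u|^2}\qquad\text{and}\qquad1-\omega_G(u)\le|u| .
\end{equation}

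For $p<\infty$, let $\nu_0(y)=Z^{-d}e^{-\|y\|_p^p}$ be a probability distribution on $\Z^d$, where $Z=\sum_{n\in\Z}e^{-|n|^p}<2$. Under $\nu_0$ we have $\E|y_j|^p\le2\sum_{n\ge1}n^2e^{-n^2}<1$. Let $\nu$ be $\nu_0$ conditioned on $\|y\|_p^p\le3d$.

Fix $m\in\Z^d$ with $\|m\|_p^p\le d$. It has at most $\|m\|_p^p$ nonzero coordinates. By Markov's inequality, the vectors $y$ that vanish on those coordinates and have $\|y\|_p^p\le2d$ carry $\nu_0$-mass at least $\frac12e^{-\|m\|_p^p}$. For each such $y$, both $\nu(y)$ and $\nu(y+m)$ are at least $\nu_0(y)e^{-\|m\|_p^p}$. Hence
\begin{equation}\label{eq:discrete}
\omega_\nu(m):=\sum_y\min\{\nu(y),\nu(y+m)\}\ge\tfrac12e^{-2\|m\|_p^p}.
\end{equation}
For $p=\infty$, let $\nu$ be the point mass at $0$.

The convolution $F=G*\nu$ is supported in the $\ell_p$ ball of radius $4d^{1/p}$. Taking minima term by term shows that $\omega_F(m+u')\ge\omega_\nu(m)\,\omega_G(u')$ for all $m\in\Z^d$ and $u'\in\R^d$. Our profile is $F$ shrunk by the factor $8d^{1/p}$. Thus $\omega(v)=\omega_F(u)$ for $u=8d^{1/p}v$, and $|u|\le8\sqrt d\,\|v\|_p$.

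Taking $m=0$ in the last inequality for $\omega_F$, and using \eqref{eq:cos}, gives $1-\omega(v)\le|u|$. (This is trivial if $|u|>1$.) So we may take $K=8\sqrt d$, and Theorem~\ref{thm:meta}(b) gives the bound for $t\ge192\sqrt d$.

Now let $\|v\|_p\le3/t$, where $t\ge48$. Write $u=m+u'$, where $m$ is $u$ rounded towards zero. Then $\|u'\|_\infty<1$ and $|u'|^2\le(24/t)^2d$. For $p<\infty$ we have $\|m\|_p^p\le(24/t)^pd\le(24/t)^2d$, and for $p=\infty$ we have $m=0$. By \eqref{eq:cos} and \eqref{eq:discrete}, $\omega(v)\ge\frac14e^{-3(24/t)^2d}$. Theorem~\ref{thm:meta}(a) with $\delta=1$ gives the claimed bound for $t\le192\sqrt d$, and hence also for larger $t$.\qed

\section{Lower bound for arbitrary stretch}
In this section we prove Theorem~\ref{thm:dim}. All norms on $\R^d$ are equivalent and $t$ is arbitrary, so we may work with the Euclidean norm. Let $X=\mathbb Q^d\cap[0,1]^d$. Closures are taken in $\R^d$.

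\subsection{Orderings and trees as gauges}
\begin{definition}[Gauge]
A \emph{gauge} is a symmetric function $\rho:X\times X\to[0,\infty]$ that vanishes on the diagonal, obeys the triangle inequality, satisfies $\rho(x,y)\ge|x-y|$, and has the following property:
\begin{itemize}
\item[$(*)$] every finite nonempty $T\subseteq X$ contains a point $x$ such that $\rho(y,z)\le\max\{\rho(x,y),\rho(x,z)\}$ for all $y,z\in T$.
\end{itemize}
\end{definition}

An ordering $\sigma$ of $X$ gives the gauge $\rho(x,y)=\diam([x,y]_\sigma)$. For $(*)$, take $x$ to be the last point of $T$.

A tree metric $\rho$ also satisfies $(*)$. Fix $o\in T$, and take $x\in T$ farthest from $o$. Then $(*)$ follows from the four-point condition
\[
\rho(y,z)+\rho(o,x)\le\max\{\rho(x,y)+\rho(o,z),\ \rho(x,z)+\rho(o,y)\}.
\]
Suppose that every finite subset of $X$ has a cover by $d-1$ trees with stretch $t$. Exhaust $X$ by finite sets, and pass to a diagonal subsequence along which each of the $d-1$ tree distances of each pair converges in $[0,\infty]$. The limits are gauges, since for each $T$ some point witnesses $(*)$ infinitely often.

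Thus, if either assertion of Theorem~\ref{thm:dim} fails, there are gauges $\rho_1,\dots,\rho_{d-1}$ with
\begin{equation}\label{eq:gauges}
\min_j\rho_j(x,y)\le t|x-y|\qquad\text{for all }x,y\in X .
\end{equation}

\subsection{Each gauge costs one dimension}
Fix a gauge $\rho$ and sets $A,B\subseteq X$, and let $W=\overline A\cap\overline B$. A \emph{gap set} is a set of the form $\overline{A'}\cap\overline{B'}$, where $A'\subseteq A$, $B'\subseteq B$, and $\rho$ is bounded below on $A'\times B'$ by a positive constant. Let $M_\eps$ be the set of points $w\in W$ such that every neighborhood of $w$ contains points $a\in A$ and $b\in B$ with $\rho(a,b)\ge3\eps$. The \emph{jump set} is $M=\bigcup_{k\ge1}M_{1/k}$.

\begin{lemma}\label{lem:countable}
The jump set is covered by countably many gap sets.
\end{lemma}
\begin{proof}
It suffices to cover one $M_\eps$. Call $(a,b)\in A\times B$ \emph{far} if $\rho(a,b)\ge3\eps$. For $x\in X$, put $N_x=\{y:\rho(x,y)<\eps\}$ and $F_x=\{y:\rho(x,y)\ge2\eps\}$. The countably many sets
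\[
\overline{A\cap N_x}\cap\overline{B\cap F_x}\qquad\text{and}\qquad\overline{A\cap F_x}\cap\overline{B\cap N_x}\qquad(x\in X)
\]
are gap sets. Let $M'$ be the part of $M_\eps$ that they do not cover. If one endpoint of a far pair lies in $N_x$, then the other lies in $F_x$. So for each $w\in M'$ and $x\in X$, some neighborhood of $w$ contains no far pair with an endpoint in $N_x$.

List the members $O_1,O_2,\dots$ of a countable base of $\R^d$ that meet $M'$. By the previous paragraph, we can successively choose a far pair $(a_i,b_i)$ in $O_i$ whose endpoints avoid $N_{a_j}\cup N_{b_j}$ for all $j<i$. Then $\rho(a_i,b_j)\ge\eps$ for all $i,j$. The closures of $\{a_i\}_i$ and $\{b_i\}_i$ both contain $M'$, so one more gap set covers $M'$.
\end{proof}

The next lemma says that no loop survives outside the jump set. Its deletion step is the familiar argument that Rips complexes of trees are contractible.

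\begin{lemma}\label{lem:log}
Let $S\subseteq W\setminus M$ be compact. Every continuous map $g$ from $S$ to the unit circle has the form $g=e^{\mathrm i\theta}$ for a continuous $\theta:S\to\R$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ such that, for all $u,u'\in S$ with $|u-u'|\le3\eps$, the signed angle $\alpha(u,u')$ from $g(u)$ to $g(u')$ lies in $(-1,1)$. For three points at pairwise distance at most $3\eps$,
\begin{equation}\label{eq:cocycle}
\alpha(u,u')+\alpha(u',u'')=\alpha(u,u'').
\end{equation}
Each $u\in S$ has an open neighborhood in which $\rho(a,b)\le\eps/2$ for all $a\in A$ and $b\in B$. This neighborhood contains a point of $B$, so $\rho(a,a')\le\eps$ for all $a,a'\in A$ in it. By compactness, there is $r\in(0,\eps)$ such that $\rho(a,a')\le\eps$ whenever $a,a'\in A$ are within $2r$ of a common point of $S$.

Let $u_1,\dots,u_m$ be a cyclic sequence in $S$ with steps of length at most $r$. We claim that $\sum_i\alpha(u_i,u_{i+1})=0$. Choose $a_i\in A$ with $|a_i-u_i|\le r$. Then $\rho(a_i,a_{i+1})\le\eps$ for all $i$. We delete terms while maintaining this last property, which also guarantees $|u_i-u_{i+1}|\le\eps+2r\le3\eps$. As long as at least three terms remain, $(*)$ provides an index $i$ with $\rho(a_{i-1},a_{i+1})\le\eps$. Delete $u_i$ and $a_i$. By \eqref{eq:cocycle}, the sum does not change. When at most two terms remain, the sum is zero, which proves the claim.

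Consider the classes of points of $S$ that are joined by chains with steps at most $r$. In each class, fix a base point and an argument of $g$ at that point. Define $\theta$ by adding up $\alpha$ along a chain from the base point. By the claim, $\theta$ is well defined. It is continuous because $\theta(u')-\theta(u)=\alpha(u,u')$ whenever $|u-u'|\le r$.
\end{proof}

\begin{lemma}\label{lem:step}
If $\dim W\ge n\ge2$, then some gap set has dimension at least $n-1$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:countable} and Fact~\ref{fact:dim}(1), $\dim M\le n-2$. Parts (2) and (3) of Fact~\ref{fact:dim} give a separator in $W$ that has dimension at least $n-1$ and meets $M$ in dimension at most $n-3$. Taking such separators $n-2$ times in succession, we obtain a compact $Y\subseteq W$ with $\dim Y\ge2$ and $\dim(Y\cap M)\le0$. (For $n=2$, take $Y=W$.)

By Fact~\ref{fact:dim}(4), there is a continuous map $g$ from a closed set $F\subseteq Y$ to the circle that does not extend to $Y$. By Tietze's theorem followed by radial projection, $g$ does extend to a set $O\supseteq F$ that is open in $Y$. By Fact~\ref{fact:dim}(3), there is a separator $S$ in $Y$ between $F$ and $Y\setminus O$ that avoids $M$. Write $Y\setminus S=O_1\sqcup O_2$, with $F\subseteq O_1$ and $Y\setminus O\subseteq O_2$. Then $O_1\cup S\subseteq O$.

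By Lemma~\ref{lem:log}, $g=e^{\mathrm i\theta}$ on $S$. Extend $\theta$ continuously to $Y$. The maps $g$ on $O_1\cup S$ and $e^{\mathrm i\theta}$ on $O_2\cup S$ are defined on closed sets and agree on $S$. Together they extend $g|_F$ to $Y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}
Suppose that \eqref{eq:gauges} holds. Start with $A=B=X$, so that $\dim(\overline A\cap\overline B)=d$. For $j=1,\dots,d-1$, apply Lemma~\ref{lem:step} to $\rho_j$ with $n=d-j+1$, and replace $A,B$ by the sets $A',B'$ that define the resulting gap set. At the end, $\overline A\cap\overline B$ has dimension at least $1$, and there is $\eps>0$ such that $\rho_j\ge\eps$ on $A\times B$ for every $j$. Since the closures meet, there are $a\in A$ and $b\in B$ with $|a-b|<\eps/t$. This contradicts \eqref{eq:gauges}.\qed

\section{Lower bound for small stretch}
It remains to prove the exponential lower bounds in Theorems~\ref{thm:main} and~\ref{thm:lp}. Fix a $(\tau,t)$-triangle LSO of $\ell_p^d$, and put $t'=(1+1/d)t$. Let $U'\subset U$ be concentric cubes with $\vol(U)=2\vol(U')$, so large that $U'$ is at distance at least $10t$ from the boundary of $U$.

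\subsection{From orderings to pairs of sets}
\begin{lemma}\label{lem:rect}
There is a finite family of pairs $(A_e,B_e)$ of Borel subsets of $U$, each of diameter at most $t'$, such that:
\begin{enumerate}
\item every pair $(x,y)\in U\times U$ with $\|x-y\|\le1$ lies in some $A_e\times B_e$;
\item $\sum_e\sqrt{\vol(A_e)\vol(B_e)}\le6\tau\vol(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $(1+2\eps)t+2\eps\le t'$. Let $\pi$ be a Borel map from $U$ to a finite set $X$ that moves points by at most $\eps$. Scan $X$ along each ordering, and cut it greedily into maximal blocks of diameter at most $(1+2\eps)t$. For each ordering and each ordered pair $(I,J)$ of equal or consecutive blocks, add the pair $(\pi^{-1}(I),\pi^{-1}(J))$ to the family.

If $\|x-y\|\le1$, then in some ordering the interval between $\pi(x)$ and $\pi(y)$ has diameter at most $(1+2\eps)t$. This interval cannot contain a whole block together with the first point of the next block. So its endpoints lie in equal or consecutive blocks, which proves (1). Each point of $U$ lies in at most $3\tau$ of the sets $A_e$ and at most $3\tau$ of the sets $B_e$. Now (2) follows from Cauchy--Schwarz.
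\end{proof}

\subsection{The fraction of close pairs between two sets}
We use the following form of Schur's test. Let $v$ be a bounded symmetric random vector, let $\beta\ge0$, and let $\phi,\psi\ge0$ vanish outside the Euclidean ball of radius $R$ about the origin. Then
\begin{equation}\label{eq:schur}
\E\int\phi(x)\psi(x+v)\,dx\le\|\phi\|_{L^2}\|\psi\|_{L^2}\cdot\sup_{|x|\le R}\E\,e^{-\beta(|v|^2+2\langle x,v\rangle)}.
\end{equation}
To see this, normalize both $L^2$ norms to $1$, put $y=x+v$, and integrate the inequality
\[
2\phi(x)\psi(y)\le\phi(x)^2e^{-\beta(|y|^2-|x|^2)}+\psi(y)^2e^{-\beta(|x|^2-|y|^2)}.
\]

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lp}]
The bound $\tau\ge d$ is Theorem~\ref{thm:dim}. Let $z$ be uniform in $U'$, and let $v$ be uniform in $\{\pm a\}^d$, where $a=d^{-1/p}$. Thus $\|v\|=1$. If $A_e\times B_e$ contains a pair at distance at most $1$, then $A_e\cup B_e$ lies in an $\ell_p$ ball of radius $t'+1\le2t$, and hence in a Euclidean ball of radius $R=2ta\sqrt d$. For $\beta=d/(4R^2)$, the supremum in \eqref{eq:schur} is at most $e^{-\beta da^2+2\beta^2a^2R^2}=e^{-d/(32t^2)}$. By Lemma~\ref{lem:rect},
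\[
1\le\sum_e\Pr[z\in A_e,\ z+v\in B_e]\le6\tau e^{-d/(32t^2)}.\qedhere
\]
\end{proof}

From now on $p=2$. Let $T_r\psi(x)$ be the average of $\psi$ over $B(x,r)$.

\begin{lemma}\label{lem:operator}
There is an absolute constant $C_0$ for which the following holds. Let $d\ge3$ and $0<2r\le D$. If each of $\phi,\psi\ge0$ vanishes outside a set of diameter at most $D$, then
\[
\int\phi\cdot T_r\psi\le\lambda(r,D)\,\|\phi\|_{L^2}\|\psi\|_{L^2},\qquad\text{where }\lambda(r,D)=C_0\,(1-r^2/D^2)^{d/2}.
\]
\end{lemma}
\begin{proof}
Scale so that $r=1$. By parts (1) and (2) of Fact~\ref{fact:geo}, we may assume that both functions vanish outside $B(0,R)$, where $R=D/2$. Put
\[
a=\frac d{2(1-D^{-2})},\qquad\beta=\frac{2a}{D^2},\qquad b=a-\beta\ge\frac a2 .
\]
We apply \eqref{eq:schur} with $v$ uniform in the unit ball. Completing the square,
\[
\E\,e^{-\beta(|v|^2+2\langle x,v\rangle)}=\frac{(\pi/a)^{d/2}}{V_d}\;e^{\beta^2|x|^2/a}\;\E\big[e^{b|G|^2}\mathbf 1_{|G|\le1}\big],
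\]
where $G$ is Gaussian with mean $-\beta x/a$ and covariance $I/(2a)$. The variable $|G|^2$ is the sum of $\chi^2_{d-1}/(2a)$ and an independent variable, so its density is $O(a/\sqrt d)$. The last expectation is therefore $O(a/\sqrt d)\cdot e^b/b=O(e^b/\sqrt d)$.

Finally, $b+\beta^2R^2/a=d/2$, and $\pi^{d/2}/V_d=\Gamma(\frac d2+1)=O(\sqrt d)\,(\frac d{2e})^{d/2}$. So for $|x|\le R$ the whole expression is $O(1)\cdot(\frac d{2a})^{d/2}=O(1)\cdot(1-D^{-2})^{d/2}$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
Put $\kappa=d/t^2=s-1$. If $\kappa\le1$ or $d=O(1)$, then $\cE=O(1)$ and Theorem~\ref{thm:dim} suffices. So assume that $\kappa\ge1$ and that $d$ is larger than a suitable absolute constant.

Let $z$ be uniform in $U'$ and $v$ uniform in $B(0,1)$. By Lemmas~\ref{lem:rect} and~\ref{lem:operator},
\[
1\le\sum_e\Pr[z\in A_e,\ z+v\in B_e]\le6\tau\lambda(1,t')=O(\tau/\cE),
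\]
where we used $1-t'^{-2}\le(1-t^{-2})(1+1/d)$. This proves the theorem when $\kappa\ge\sqrt{d/\ln d}$, because then $s^2\ln d\ge d$. Assume from now on that $1\le\kappa\le\sqrt{d/\ln d}$, and set
\[
\eta=4t\sqrt{\tfrac{\ln d}d},\qquad D=t'+2\eta\le\Big(1+9\sqrt{\tfrac{\ln d}d}\Big)t\le2t,\qquad r=1-\frac1{2\kappa},\qquad\Lambda=6\tau\lambda(r,D).
\]
Then $dr^2/D^2\ge\kappa-19$, while $\ln\cE\le\kappa/2+\kappa^2/(2d)\le\kappa/2+1$. Hence $\lambda(r,D)=O(1/\cE)$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\Lambda=\Omega\Big(\frac d{\kappa\ln d}\Big).
\end{equation}
We may assume that $\Lambda\le d$. Note also that $\lambda(\eta,D)\le C_0d^{-2}$.

\paragraph{Choosing two balls.}
Let $\phi_e=T_\eta\mathbf 1_{A_e}$ and $\psi_e=T_\eta\mathbf 1_{B_e}$. Each vanishes outside a set of diameter at most $D$. We have $\|\sqrt{\phi_e}\|_{L^2}=\sqrt{\vol(A_e)}$. Applying Lemma~\ref{lem:operator} to $\phi_e$ and $\mathbf 1_{A_e}$ gives $\|\phi_e\|_{L^2}\le\lambda(\eta,D)\sqrt{\vol(A_e)}$. The same holds for $\psi_e$ and $B_e$.

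Now let $z$ be uniform in $U'$ and $v$ uniform in $B(0,r)$. Put $a_e=\phi_e(z)$ and $b_e=\psi_e(z+v)$. By Lemmas~\ref{lem:rect} and~\ref{lem:operator},
\[
\E\sum_e\sqrt{a_eb_e}\le\Lambda,\qquad\E\sum_ea_eb_e\le\Lambda\cdot\lambda(\eta,D)^2\le\frac18 .
\]
By Markov's inequality, we can fix $z$ and $v$ such that $\sum_e\sqrt{a_eb_e}\le2\Lambda$ and $\sum_ea_eb_e\le\frac12$. Let $\mu$ and $\nu$ be the uniform probability measures on $B(z,\eta)$ and $B(z+v,\eta)$. Both balls lie in $U$, and $a_e=\mu(A_e)$, $b_e=\nu(B_e)$.

\paragraph{A random coloring.}
Independently color each index $e$ red with probability $a_e/(a_e+b_e)$, and blue otherwise. (If $a_e=b_e=0$, color it red.) Define
\begin{align*}
\mathcal A&=\{x\in B(z,\eta):\text{every $e$ with $x\in A_e$ is red}\},\\
\mathcal B&=\{y\in B(z+v,\eta):\text{every $e$ with $y\in B_e$ is blue}\}.
\end{align*}
No pair in $\mathcal A\times\mathcal B$ lies in any $A_e\times B_e$. By Lemma~\ref{lem:rect}(1), all these pairs are at distance more than $1$.

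Draw $x\sim\mu$ and $y\sim\nu$ independently. With probability at least $\frac12$, the pair $(x,y)$ lies in no $A_e\times B_e$. For almost every such pair, the probability over the coloring that $x\in\mathcal A$ and $y\in\mathcal B$ is $e^{-H(x,y)}$, where
\[
H(x,y)=\sum_{e:\,x\in A_e}\ln\Big(1+\frac{b_e}{a_e}\Big)+\sum_{e:\,y\in B_e}\ln\Big(1+\frac{a_e}{b_e}\Big).
\]
Since $\ln(1+u)\le\sqrt u$, we have $\E H\le2\sum_e\sqrt{a_eb_e}\le4\Lambda$. So $H\le16\Lambda$ with probability at least $\frac34$. It follows that the expectation of $\mu(\mathcal A)\nu(\mathcal B)$ is at least $\frac14e^{-16\Lambda}$. Fix a coloring that attains this bound.

\paragraph{Concentration.}
We finish with the midpoint argument of \cite{ABV98}. The sets $\mathcal A-z$ and $\mathcal B-z-v$ lie in $B(0,\eta)$, and their distance is at least $1-r=1/(2\kappa)$. By the parallelogram law, the midpoint $m$ of a point from each set satisfies $|m|^2\le\eta^2-1/(16\kappa^2)$. Apply Fact~\ref{fact:geo}(3) to the closures of the two sets. Since $\eta^2=16\ln d/\kappa$, we get
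\[
\tfrac14e^{-16\Lambda}\le\mu(\mathcal A)\nu(\mathcal B)\le\Big(1-\frac1{16\kappa^2\eta^2}\Big)^d\le\exp\Big(-\frac d{256\,\kappa\ln d}\Big).
\]
As $d/(\kappa\ln d)\ge\sqrt{d/\ln d}$ is large, this implies \eqref{eq:goal} and completes the proof.\qed

\end{document}
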